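\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\E{{\cal E}}
\def\A{{\cal A}}
\def\g{{\mathfrak g}}
\def\Sym{{\rm Sym}}

\begin{document}

\title{Local conservation laws, symmetries and action principles of self-dual field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The local conservation laws of the self-dual Yang-Mills and self-dual Einstein equations are completely classified, with no assumption of covariance or polynomiality and no bound on the differential order. For any semisimple gauge algebra and any Riemannian background, the self-dual Yang-Mills equation has none. It also has no local action principle in terms of the gauge field, and for a compact gauge algebra its only local symmetries are conformal motions and gauge transformations. The self-dual Einstein equation has exactly one local conservation law, a Chern-Simons current.
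\end{abstract}

\section{Introduction}

An infinite sequence of local conservation laws is a familiar feature of integrable field equations in two dimensions. Many of these equations are reductions of the self-dual Yang-Mills equation in four dimensions, which is integrable by twistor methods, as is the self-dual Einstein equation \cite{MW}. Both self-dual equations have infinitely many conserved currents \cite{PSW,Husain,PBR,ASW}. These currents are built from potentials, or other variables, that are not local functions of the gauge field or metric. The search for local currents has a long history, reviewed in \cite{Pap}. The situation for action principles is similar: the known actions for self-dual gauge fields either use a potential \cite{Don,LM} or add a propagating multiplier field \cite{CS}.

Much more is known for the full second-order equations. Their local symmetries were classified in \cite{Torre,Poh} for Yang-Mills theory and in \cite{AT} for gravity, and their conservation laws are studied through Noether's theorem in \cite{BBH,Anco}. Those results do not decide the self-dual case, since a current may be conserved on self-dual solutions without being conserved on all solutions. A treatment of conservation laws for the self-dual equations was announced in \cite{Anco}, but I know of no published classification.

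This paper determines all local conservation laws of both equations. Currents may depend smoothly on the coordinates and on any finite number of derivatives of the fields, and they need not be gauge invariant. Noether's theorem is replaced by the fact that the multiplier of a conservation law is an adjoint-symmetry, that is, a local solution of the adjoint linearized equation \cite{Vin,AB}. For self-dual fields, adjoint-symmetries satisfy a covariant Laplace equation, and the main step is to show that this equation has essentially no local solutions. The use of symmetrized spinor derivatives as coordinates follows \cite{Pen,AT,Torre}, and the descent arguments are those of local BRST cohomology \cite{BBH}.

Sec.~2 derives a symbol formula for the Laplacian of a local function. Sec.~3 applies it to obtain four results. First, the self-dual Yang-Mills equation has no nontrivial local conservation law. Second, it has no local action principle. Third, it has no higher symmetries. Fourth, the self-dual Einstein equation has a one-dimensional space of local conservation laws. Sec.~4 comments on the scope of these results.

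\section{Symbol Formula}

Let $M$ be an oriented coordinate ball in four dimensions. All metrics are Riemannian. For a system of field equations on $M$, let $\E$ be the space of infinite jets that satisfy the system and all its total derivatives. A {\it local function} is a smooth function on $\E$ depending on a finite jet. Local forms on $M$ and total differential operators have local functions as coefficients.

Write $H^q(\E)$ for the cohomology of local forms under the total exterior derivative $d$. Thus $H^3(\E)$ is the space of local conservation laws modulo trivial ones. If $\ell$ is the linearization of the system, then symmetries and adjoint-symmetries are the local solutions of $\ell\eta=0$ and $\ell^*\psi=0$.

Suppose the system has first order and the symbol of $\ell$ is surjective at every real covector $\xi\neq0$. Then each prolongation is an affine bundle over the preceding one. Its fibers are modelled on the homogeneous polynomial solutions of the principal part of $\ell$ with frozen coefficients. The system is regular and has no differential identities, so Vinogradov's two-line theorem \cite{Vin,KV} applies in the following form.

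\medskip\noindent
{\bf Theorem 2.1} (Vinogradov): For such a system, taking horizontal parts of forms gives $H^q_{\rm dR}(\E)\cong H^q(\E)$ for $q\le2$, and an exact sequence
\begin{equation}\label{twoline}
0\to H^3_{\rm dR}(\E)\to H^3(\E)\to\{\hbox{adjoint-symmetries}\}
\end{equation}
whose last map sends a conservation law to its multiplier.
\medskip

We will often use the following {\it cancellation rule}. If a total operator $P$ has injective symbol at all real $\xi\ne0$, then $PL=0$ implies $L=0$. If $P$ has surjective symbol, then $LP=0$ implies $L=0$. Both statements follow by inspecting the highest nonzero symbol of $L$.

The self-dual Yang-Mills equation, for a fixed metric on $M$ and a connection $A$ with values in a finite-dimensional real Lie algebra $\g\neq0$, is
\begin{equation}\label{sdym}
F^+=0 .
\end{equation}
Its linearization $\ell=d_A^+$ has surjective symbol, and its solution space $\E_A$ is contractible.

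The self-dual Einstein equation for a metric $g$ is
\begin{equation}\label{sde}
R^+=0,
\end{equation}
where $R^+$ is the curvature of the bundle $\Lambda^+$. It is equivalent \cite{Ple,MW} to the existence of closed 2-forms $\omega^1,\omega^2,\omega^3$ that span $\Lambda^+$ and satisfy $\omega^i\wedge\omega^j=2\delta^{ij}{\rm vol}$. These forms determine $g$ and are parallel. We take them to be a positively oriented frame of $\Lambda^+$. Putting $\omega^i=da^i$ gives the potential system
\begin{equation}\label{pot}
da^i\wedge da^j-\tfrac13\delta^{ij}\,da^k\wedge da^k=0 .
\end{equation}
Its symbol is surjective, because $b\mapsto(\xi\wedge b)^+$ maps onto $\Lambda^+$.

There are corresponding projections $\E_a\to\E_\omega\to\E_g$. The second is the quotient by constant $SO(3)$ rotations of the index $i$. The fibers of the first have as coordinates the symmetrized partial derivatives $a_k=\partial_{(\mu_1}\cdots\partial_{\mu_k}a^i_{\nu)}$, $k\ge0$.

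Now introduce the spinor spaces $S,S'$, so that after complexification $T^*M=S\otimes S'$, $\Lambda^-=\Sym^2S$ and $\Lambda^+=\Sym^2S'$. Let $f$ denote $F$ in the gauge case and the Weyl tensor in the gravitational case. Then $f$ has $r=2$ or $r=4$ symmetric unprimed indices, and the Bianchi identity reads $\nabla^{BB'}f_{BC\cdots}=0$. Let $f_k$ be the projection of $\nabla^kf$ to the real form $V_k$ of $\Sym^{k+r}S\otimes\Sym^kS'$, tensored with $\g$ in the gauge case. Commuting derivatives gives
\begin{equation}\label{exact}
\nabla^kf=f_k+\hbox{a polynomial in }f_0,\ldots,f_{k-2},
\end{equation}
with coefficients that involve the background curvature in the gauge case. The complexification of $V_k$ is spanned by the {\it plane waves}
\begin{equation}
e_k=\xi^{\otimes k}\otimes\lambda^r\otimes T,\qquad \xi=\lambda\otimes\mu,
\end{equation}
where $\lambda\in S$ and $\mu\in S'$ are nonzero and $T\in\g$. The factor $T$ is omitted for gravity. Note that $\xi\cdot\xi=0$.

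The values of the $f_k$ at a point are unconstrained. This is Penrose's exactness property \cite{Pen}, and here it can be checked directly. Put $\epsilon=\lambda\otimes\nu$ with $\nu$ independent of $\mu$, so $\xi\wedge\epsilon$ is a nonzero multiple of $\lambda^2$. Then
\[
\delta A=(\xi\cdot x)^{k+1}\epsilon\otimes T,\qquad \delta g=(\xi\cdot x)^{k+2}\epsilon\otimes\epsilon
\]
solve the frozen linearized equations and change $f_k$ by a nonzero multiple of $e_k$. By the Poincar\'e lemma, $\delta g$ lifts to a homogeneous polynomial $\delta a$.

In the gauge case, $x$, the $f_k$ and the symmetrized partial derivatives $A_k$ of $A$ are coordinates on $\E_A$. Indeed, a homogeneous polynomial 1-form is determined by its exterior derivative and its contraction with $x$, and the contraction can be prescribed freely.

Let $\A$ be the algebra of smooth functions of finitely many frame components $f_0,f_1,\ldots$ and, in the gauge case, of a point $p$ in the oriented orthonormal frame bundle of $M$. A function has {\it order $\le k$} if it is independent of $f_j$ for $j>k$. Order $-1$ means that it is independent of all the $f_j$. Covariant differentiation defines derivations $\nabla_a$ of $\A$, acting on $p$ by the standard horizontal vector fields. Put $\Delta=\nabla_a\nabla_a$.

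For fixed $\lambda,\mu,T$, let $Z_j$ be the complex directional derivative with respect to $f_j$ along $e_j$, and put $Z_{-1}=0$. By \eqref{exact}, $\nabla_af_j$ is the $a$-component of $f_{j+1}$ plus terms of order $\le j-1$. Hence
\begin{equation}\label{comm}
[Z_j,\nabla_a]=\xi_aZ_{j-1}\quad\hbox{on functions of order }\le j .
\end{equation}
If $\phi$ has order $\le k$, then \eqref{comm} gives
\[
Z_{k+1}\nabla_a\nabla_a\phi=\nabla_a(\xi_aZ_k\phi)+\xi_a(\nabla_aZ_k\phi+\xi_aZ_{k-1}\phi),
\]
and the last term vanishes since $\xi$ is null.

Next suppose that $u$ has order $\le l$, with $l\ge0$, and that $\xi\cdot\nabla u$ has order $\le0$. For a second plane wave, marked by primes, \eqref{comm} gives
\[
0=Z'_{l+1}(\xi\cdot\nabla u)=(\xi\cdot\xi')Z'_lu .
\]
Since $\xi\cdot\xi'\ne0$ for generic $\xi'$, the function $u$ has order $\le l-1$. These two calculations prove the following.

\medskip\noindent
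{\bf Proposition 2.2}: (i) If $\phi$ has order $\le k$, then $Z_{k+1}\Delta\phi=2\,\xi\cdot\nabla(Z_k\phi)$. (ii) If $\xi\cdot\nabla u$ has order $\le0$, then $u$ and $\xi\cdot\nabla u$ have order $-1$.
\medskip

For gauge fields one more term of the symbol is needed. For a $\g$-valued tensor $X$, define
\[
(F\cdot X)_{a_1\cdots a_m}=\sum_j\,[F_{ba_j},X_{a_1\cdots b\cdots a_m}],
\]
with $b$ in the $j$th slot. The subalgebra $\Lambda^-\subset{\mathfrak{so}}(4)$ acts only on unprimed indices. So there is a complex $H\in\Lambda^-$ that acts on $\lambda$ with eigenvalue $1$, and
\begin{equation}\label{eigen}
F\cdot e_k=(k+2)\,\xi^{\otimes k}\otimes\lambda^2\otimes[U,T]\qquad\hbox{for }F=H\otimes U .
\end{equation}

\medskip\noindent
{\bf Theorem 2.3}: Let $\phi$ and $\Delta\phi$ both have order $\le k$, where $k\ge0$. Then $\kappa=\partial\phi/\partial f_k$ has order $-1$. In the gauge case, if also $Z_k\Delta\phi$ has order $\le0$, then
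\begin{equation}\label{formula}
Z_k\Delta\phi=2\kappa(F\cdot e_k)+\hbox{a function of }p .
\end{equation}
\medskip

For the proof, Proposition 2.2(i) gives $\xi\cdot\nabla(Z_k\phi)=0$. By part (ii), $Z_k\phi$ has order $-1$ for every plane wave, which is the first assertion.

In the gauge case we can therefore write $\phi=\kappa(\nabla^kF)+\tilde\phi$. Here $\kappa$ is extended to all tensors by projection to $V_k$, and $\tilde\phi$ has order $\le k-1$. The Bianchi identity and $\nabla_aF_{ab}=0$ give
\begin{equation}\label{lapF}
\Delta F=F\cdot F+WF,\qquad
\Delta\nabla_aX=\nabla_a\Delta X+2[F_{ba},\nabla_bX]+W\nabla X+WX,
\end{equation}
where each $W$ stands for a linear map depending only on $p$. The product $F\cdot G$ is symmetric on $\g$-valued 2-forms. Induction then yields, for $k\ge1$,
\[
\Delta\nabla^kF=2F\cdot\nabla^kF+W\nabla^kF+\hbox{terms of order }\le k-1 .
\]
Thus $Z_k\Delta\nabla^kF=2F\cdot e_k+We_k$, and by \eqref{lapF} this holds for $k=0$ as well. Also $Z_k\nabla^{k+1}F=0$ by \eqref{exact}. Applying Proposition 2.2(i) to $\tilde\phi$, we obtain
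\[
Z_k\Delta\phi=2\kappa(F\cdot e_k)+2\,\xi\cdot\nabla(Z_{k-1}\tilde\phi)+\hbox{a function of }p .
\]
The hypothesis forces the middle term to have order $\le0$. By Proposition 2.2(ii) it has order $-1$, which proves \eqref{formula}.

\section{Applications}

\subsection{Self-dual gauge fields}

Assume that $\g$ is perfect, $[\g,\g]=\g$. This includes all semisimple algebras.

{\it Adjoint-symmetries and conservation laws.}
An adjoint-symmetry of \eqref{sdym} is a local section $\psi$ of $\Lambda^+\otimes\g^*$ with $d_A\psi=0$. More generally, we allow $\psi$ to take values in any finite-dimensional $\g$-module $N$. Since $\psi$ is closed and coclosed, the Weitzenb\"ock formula gives
\begin{equation}\label{weit}
\Delta\psi=W\psi .
\end{equation}
No term in $F$ appears, because $\Lambda^-$ acts trivially on $\Lambda^+$.

We first show that $\psi$ is automatically gauge covariant. For an arbitrary $\g$-valued function $\chi(x)$, let $\delta_\chi A=d_A\chi$ and put $L\chi=\delta_\chi\psi+\chi\psi$. Varying $d_A\psi=0$ gives $d_A(L\chi)=0$. Hence $(\Delta-W)L=0$, and $L=0$ by the cancellation rule. Taking $\chi$ to vanish at a given point shows that $\psi$ is independent of the $A_k$. So its frame components belong to $\A$.

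Suppose $\psi$ has order $\le k$ with $k\ge0$. By \eqref{weit} and Theorem 2.3, $\kappa$ has order $-1$, and so does $Z_k\Delta\psi=W\kappa(e_k)$. Formula \eqref{formula} then shows that $\kappa(F\cdot e_k)$ is independent of $F$. Being linear in $F$, it vanishes. By \eqref{eigen} and $[\g,\g]=\g$, we get $\kappa=0$. Induction on $k$ shows that $\psi$ depends only on $x$, and then $L=0$ says that $\chi\psi=0$ for all $\chi$.

\medskip\noindent
{\bf Proposition 3.1}: Let $\g$ be perfect and let $N$ have no nonzero invariant vector. Then every local section $\psi$ of $\Lambda^+\otimes N$ with $d_A\psi=0$ on $\E_A$ is zero.
\medskip

The module $\g^*$ has no nonzero invariant vector when $\g$ is perfect. Since $\E_A$ is contractible, Theorem 2.1 now gives the first classification.

\medskip\noindent
{\bf Theorem 3.2}: For perfect $\g$ and any background metric, every local conservation law of the self-dual Yang-Mills equation \eqref{sdym} is trivial. More fully, $H^q(\E_A)=0$ for $q=1,2,3$.
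\medskip

The hypothesis on $\g$ cannot be dropped. On flat space, let $\tau\neq0$ be a linear form vanishing on $[\g,\g]$ and let $\omega\neq0$ be a constant element of $\Lambda^+$. Then $\tau(A)\wedge\omega$ is conserved and has nonzero multiplier.

{\it Action principles.}
Consider a Lagrangian depending smoothly on $x$ and a finite jet of $A$, with Euler-Lagrange expression $E$. We call it a {\it local action principle} for \eqref{sdym} if $E=P(F^+)$ and $F^+=Q(E)$ for some total operators $P,Q$. No invariance of the Lagrangian is assumed.

Suppose one exists. On $\E_A$ the linearization of $E$ is $P\ell$, and it is self-adjoint. Hence
\begin{equation}\label{helm}
P\ell=\ell^*P^*,\qquad \ell=QP\ell .
\end{equation}
So $\psi=P^*b$ satisfies $d_A\psi=0$ whenever $\ell b=0$.

Now the pair of equations $F^+=0$, $\ell b=0$ is itself equation \eqref{sdym}, for the connection $A+\varepsilon b$ and the Lie algebra $\g\otimes{\mathbb R}[\varepsilon]/(\varepsilon^2)$. This algebra is perfect, and it acts on $N=\g^*$ through its quotient $\g$. Proposition 3.1 shows that $P^*b=0$ for all formal solutions of $\ell b=0$. The prolongations of $\ell$ are surjective, so $P^*=\Theta\ell$ for a total operator $\Theta$.

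By the cancellation rule, \eqref{helm} becomes $\Theta=\Theta^*$ and $Q\ell^*\Theta=1$. Taking adjoints shows that $\Theta$ also has a right inverse. The two inverses agree, so $\Theta Q\ell^*=1$, and $\ell^*$ has no nonzero formal solution.

But at $A=0$ the solutions of $\ell^*\psi=0$ are the closed sections of $\Lambda^+\otimes\g^*$. Nonzero formal ones exist, by the exactness property for abelian fields with the opposite orientation. This contradiction establishes the second result.

\medskip\noindent
{\bf Theorem 3.3}: For perfect $\g$, the self-dual Yang-Mills equation has no local action principle.
\medskip

{\it Symmetries.}
Now let $\g$ be compact and semisimple, and let $\eta$ be a local $\g$-valued 1-form with $d_A^+\eta=0$.

We first make $\eta$ gauge covariant. The operator $L\chi=\delta_\chi\eta+[\chi,\eta]$ satisfies $d_A^+L=0$. A real decomposable 2-form in $\Lambda^-$ is zero, so the leading symbol of $L$ satisfies $\xi\wedge L(\xi)=0$. It is therefore $\xi$ times a polynomial. Induction on the order gives $L=d_A\gamma$ for a total operator $\gamma$.

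The coboundary of $\gamma$, viewed as a cochain on the Lie algebra of functions $\chi$, is annihilated by $d_A$. Its leading symbol must then vanish, so $\gamma$ is a cocycle. In the complex of such local cochains, the $A_k$ and their variations form contractible pairs \cite{BBH}. The cohomology thus reduces to that of $\g$ with coefficients in the $\g$-valued functions of $x$ and the $f_k$. Averaging over the compact group identifies this with $H^*(\g)$ tensored with the invariants, and $H^1(\g)=0$. So $\gamma$ is the coboundary of a local function $\zeta$, and $\eta-d_A\zeta$ is covariant.

Assume then that $\eta$ is covariant and has order $\le k$, with $k\geq0$. Applying $Z_{k+1}$ to $d_A^+\eta=0$ gives $(\xi\wedge Z_k\eta)^+=0$, which means
\begin{equation}\label{pol}
Z_k\eta\in\lambda\otimes S'\otimes\g .
\end{equation}
In particular $\xi\cdot Z_k\eta=0$. Moreover $Z'_kZ_k\eta=0$, because $\lambda\otimes S'$ and $\lambda'\otimes S'$ generically meet in zero. So $\eta$ is affine in $f_k$.

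Let $k\ge1$ and put $\beta=d_A\eta$, which has order $\le k+1$. Linearizing the first identity in \eqref{lapF} gives
\[
\Delta\beta=2F\cdot\beta+W\beta-2[\eta_a,\nabla_aF]-[\nabla_a\eta_a,F].
\]
The right side has order $\le k+1$, and its last two terms are annihilated by $Z_{k+1}$. By Theorem 2.3, $\kappa=\partial\beta/\partial f_{k+1}$ has order $-1$ and
\[
\kappa(F\cdot e_{k+1})=F\cdot\kappa(e_{k+1}).
\]
By \eqref{pol} we can write $\kappa(e_{k+1})=\xi\wedge Z_k\eta=\lambda^2\otimes\sigma(T)$. Then \eqref{eigen} gives
\[
(k+3)\,\sigma([U,T])=2\,[U,\sigma(T)].
\]
Covariance of $\beta$ gives $\sigma([U,T])=[U,\sigma(T)]$, and hence $\sigma=0$.

It follows that $Z_k\eta=\xi\rho$, where $\rho$ is linear in $T$ and polynomial of bidegree $(k+1,k-1)$ in $(\lambda,\mu)$. Thus $\rho$ defines a $\g$-valued 1-form on $V_{k-1}$, with coefficients of order $\le k-1$. Applying $Z'_kZ_k$ to $d_A^+\eta=0$ and using \eqref{comm}, we find
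\[
(\xi\wedge\xi')^+\,(Z_{k-1}\rho'-Z'_{k-1}\rho)=0 .
\]
The first factor is generically nonzero, so this 1-form is closed. Radial integration in $f_{k-1}$ gives a covariant local function $\zeta$ with $Z_{k-1}\zeta=\rho$. Then $\eta-d_A\zeta$ has order $\le k-1$.

We are reduced to $k=0$, where $\eta$ is affine in $F$. Covariance removes the constant term. By Schur's lemma, the linear term acts separately on the components $F_\alpha$ of $F$ in the simple ideals of $\g$, and only on their tensor indices. Condition \eqref{pol} then says that $\eta=\sum_\alpha\iota_{X_\alpha}F_\alpha$ for vector fields $X_\alpha(x)$. Finally, $d_A^+\eta=0$ holds exactly when the flow of each $X_\alpha$ preserves $\Lambda^-$, that is, when $X_\alpha$ is conformal.

\medskip\noindent
{\bf Theorem 3.4}: For compact semisimple $\g$, the local symmetries of the self-dual Yang-Mills equation are precisely
\begin{equation}
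\delta A=\sum_\alpha\iota_{X_\alpha}F_\alpha+d_A\zeta ,
\end{equation}
where the $X_\alpha$ are conformal Killing vectors and $\zeta$ is any $\g$-valued local function.

\subsection{Self-dual gravitational fields}

Equation \eqref{sde} is overdetermined, so Theorem 2.1 does not apply to it directly. We treat the potential system \eqref{pot} first and then descend to the metric.

{\it Adjoint-symmetries.}
An adjoint-symmetry of \eqref{pot} is a symmetric trace-free matrix of local functions $\psi_{ij}$ with $d(\psi_{ij}\omega^j)=0$. The forms $\psi_{ij}\omega^j$ are closed and self-dual, and the $\omega^j$ are parallel. Hence $\Delta\psi_{ij}=0$.

Let $\phi$ be any local function on $\E_a$ with $\Delta\phi=0$. Its variation under $\delta a^i=d\chi^i$ is harmonic for arbitrary $\chi^i(x)$, so it vanishes by the cancellation rule. Thus $\phi$ is a function on $\E_\omega$.

For an arbitrary vector field $X(x)$, let $\delta_X\omega^i={\cal L}_X\omega^i$, and let $D_\mu$ denote total derivatives. Naturality of $\Delta$ shows that $\delta_X\phi-X^\mu D_\mu\phi$ is harmonic, so it too vanishes. Thus $\phi$ is invariant under orientation-preserving changes of coordinates.

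Use normal coordinates based on a frame in which the $\omega^i$ have standard components. Such frames are unique up to the group $SU(2)$ acting on $S$, so $\phi$ is an $SU(2)$-invariant element of $\A$. If it has order $\le k$ with $k\geq0$, Theorem 2.3 shows that $\partial\phi/\partial f_k$ is a constant invariant linear form on $V_k$. The complexification of $V_k$ is a sum of copies of $\Sym^{k+4}S$, so this form is zero. Induction on $k$ gives the following.

\medskip\noindent
{\bf Proposition 3.5}: Every harmonic local function on $\E_a$ is constant. Hence the adjoint-symmetries of \eqref{pot} are the constant symmetric trace-free matrices.
\medskip

{\it The Chern-Simons current.}
Apply the Gram-Schmidt process to the coordinate frame. This gives a frame $\Sigma^i$ of $\Lambda^+$ that depends algebraically on $g$. Its connection forms $\Gamma^i$ depend on $g$ and its first derivatives. Equation \eqref{sde} reads $d\Gamma^i+\frac12\epsilon^{ijk}\Gamma^j\wedge\Gamma^k=0$, so
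\begin{equation}\label{cs}
\alpha_0=\Gamma^1\wedge\Gamma^2\wedge\Gamma^3
\end{equation}
is closed on $\E_g$. Up to a constant factor, this is the classical Chern-Simons form of a flat connection \cite{ChS}.

On $\E_a$ write $\omega^i=O^i{}_j\Sigma^j$ with $O\in SO(3)$. The first-order solutions of \eqref{pot} are parametrized by $x,a_0,a_1,g$ and $O$, and all higher prolongations have affine fibers. So $O:\E_a\to SO(3)$ is a homotopy equivalence.

Since the $\omega^i$ are parallel, $\alpha_0$ is a nonzero multiple of the horizontal part of the pull-back of the Haar form. By Theorem 2.1, $\alpha_0$ is nontrivial on $\E_a$, and therefore on $\E_g$. The same theorem gives
\begin{equation}\label{low}
H^0(\E_a)={\mathbb R},\qquad H^1(\E_a)=H^2(\E_a)=0 .
\end{equation}

Now let $\alpha$ be any closed local 3-form on $\E_g$. Its pull-back to $\E_a$ is $SO(3)$-invariant, and so is its multiplier. By Proposition 3.5 the multiplier is a constant invariant trace-free matrix, hence zero. After subtracting a multiple of $\alpha_0$, the sequence \eqref{twoline} gives $\alpha=d\beta$ on $\E_a$. It remains to remove the potentials from $\beta$.

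{\it Descent to the metric.}
Adjoin anticommuting functions $c^i$ and their derivatives. Define an odd derivation $\delta$, anticommuting with $d$, by $\delta a^i=dc^i$ and $\delta c^i=0$. Three facts are needed.

(a) On forms of degree $m\ge1$ in the $c^i$ and their derivatives, $d$ is exact in form degrees less than $4$, and in particular injective on functions. To see this, filter by the total number of derivatives on the $c^i$. The leading part of $d$ is exterior multiplication by $\xi_1+\cdots+\xi_m$ on polynomials in $m$ covectors. This is a Koszul complex, exact in those degrees.

(b) Each $\delta$-cohomology class has a unique representative that is a polynomial in the undifferentiated $c^i$ with coefficients on $\E_\omega$. Indeed $\delta$ is the de Rham differential in the variables $a_k$, whose differentials are the derivatives of the $c^i$.

(c) $H^1(\E_\omega)=0$. By \eqref{low}, a closed 1-form on $\E_\omega$ equals $du$ with $u$ on $\E_a$. Then $d\delta u=0$, so $\delta u=0$ by (a), and $u$ is a function on $\E_\omega$.

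Since $\delta\alpha=0$, fact (a) provides a 1-form $\gamma$ of degree one in $c$ and a function $\pi$ of degree two in $c$ such that
\begin{equation}\label{descent}
d\beta=\alpha,\qquad\delta\beta+d\gamma=0,\qquad\delta\gamma+d\pi=0,\qquad\delta\pi=0 .
\end{equation}
By averaging, we take $\beta,\gamma,\pi$ to be $SO(3)$-invariant. Equations \eqref{descent} are preserved when we add to $(\beta,\gamma,\pi)$ a triple of the form
\begin{equation}\label{change}
(d\gamma',\ \delta\gamma'+d\pi',\ \delta\pi').
\end{equation}

By (b), such a change makes $\pi=h_{ij}c^ic^j$, invariant, with $h_{ij}$ antisymmetric and defined on $\E_\omega$. Modulo $\delta$-exact terms, $d\pi=dh_{ij}\,c^ic^j$. The third equation in \eqref{descent} and (b) give $dh_{ij}=0$. So $h_{ij}$ is constant by \eqref{low}, and zero by invariance.

Now $\delta\gamma=0$, and a second change makes $\gamma=\theta_ic^i$ with 1-forms $\theta_i$ on $\E_\omega$. In the same way, the second equation in \eqref{descent} gives $d\theta_i=0$. By (c), $\theta_i=du_i$ on $\E_\omega$, and so
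\[
\gamma=d(u_ic^i)-\delta(u_ia^i).
\]
A third change \eqref{change} removes $\gamma$. Then $\delta\beta=0$, so $\beta$ is a form on $\E_\omega$. Its $SO(3)$ average is a local primitive of $\alpha$ on $\E_g$. This completes the classification.

\medskip\noindent
{\bf Theorem 3.6}: The current \eqref{cs} is a nontrivial local conservation law of the self-dual Einstein equation \eqref{sde}. Every local conservation law of this equation is a constant multiple of it plus a trivial one.

\section{Conclusion}

Theorems 3.2 and 3.6 show that the nonlocality of the known hierarchies of self-dual currents cannot be removed. No choice of differential order, coordinate dependence or gauge dependence gives a hierarchy that is local in the gauge field or metric. Likewise, Theorem 3.3 shows that an action for self-dual Yang-Mills theory must use potentials or additional fields. The one surviving current \eqref{cs} is unchanged by constant rescalings of the metric, and it depends on the choice of coordinates through the frame $\Sigma^i$.

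The results concern the equations in their original variables and in Riemannian signature. They do not classify currents that are local in the Yang or Pleba\'nski potentials. The gravitational analogues of Theorems 3.3 and 3.4 have not been treated here.

\end{document}
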